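# Counting $N_\infty$ operads: sharp asymptotics and a Sperner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the number of homotopy types of $N_\infty$ operads for elementary abelian groups of large rank, and for cyclic groups whose order has many prime factors of bounded multiplicity. We prove the conjectured formulas for the complexity of square-free cyclic groups and of elementary abelian groups. The method also gives sharp asymptotics for the number of antichains in $\{0,\dots,m\}^n$ for every fixed $m\ge2$.

## 1. Introduction

Homotopy types of $N_\infty$ operads for a finite group $G$ correspond to transfer systems; see [1] for background. For abelian $G$, a *transfer system* is a partial order $\to$ on the subgroups, refining inclusion, such that $H\to K$ and $L\le K$ imply $H\cap L\to L$. Write $\mathsf{Tr}(G)$ for the set of these. All minimal generating sets of a transfer system $\mathsf T$ have the same size $\mathfrak m(\mathsf T)$ [1, Theorem A]. The *complexity* of $G$ is $\mathfrak c(G)=\max\mathfrak m(\mathsf T)$.

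### Previous results

Formulas or recursions for $|\mathsf{Tr}(G)|$ are known for $C_{p^n}$ [2], for $C_{p^nq}$ and $D_{p^n}$ [3], and for $C_p\times C_p$ [5]. Luo and Rognerud [11] showed that $|\mathsf{Tr}(G)|\ge2^{\mathfrak c(G)}$ for abelian $G$, and bounded $\mathfrak c(C_{p_1\cdots p_n})$ from below. Adamyk et al. [1] improved that bound and conjectured that theirs is sharp. They also conjectured a formula for $\mathfrak c((C_p)^n)$ and predicted that $\mathfrak m$ is approximately binomial. Balchin and Spitz [4] obtained upper bounds on $|\mathsf{Tr}(G)|$ from formal concept analysis. To my knowledge, even the order of magnitude of $\log|\mathsf{Tr}(C_{p_1\cdots p_n})|$ had not been determined.

For antichains in $\{0,\dots,m\}^n$, sharp asymptotics are due to Korshunov for $m=1$ and to Jenssen, Park and Sarantis [10] for $m=2$. For $m\ge3$ only the logarithm was known asymptotically (see [8]), and Park's survey [12] lists the sharp problem as open.

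### Results

Let $G$ be abelian, and let $\ell(H)$ be the number of prime factors of $|H|$, with multiplicity. An *arrow* is a pair of subgroups $(H,K)$ with $H<K$. Its *level* is
$$h(H,K)=\ell(H)+\ell(K)-\ell(G).$$
Let $V$ be the set of arrows and $M$ the set of arrows of level $0$.

Define a graph $\Gamma$ on $V$ by joining distinct arrows $(H,K)$ and $(H',K')$ whenever
$$H\le H',\qquad K\le K',\qquad K\not\le H'.$$
For $J\subseteq V\setminus M$, let $N(J)$ be the set of neighbours of $J$ **in $M$**. Define numbers $\lambda_j$ by the formal identity
$$\sum_{j\ge1}\lambda_jz^j=\log\sum_J2^{-|N(J)|}z^{|J|},\tag{1}$$
where $J$ runs over independent subsets of the two levels next to $M$. For example, $\lambda_1=\sum_{h(x)=\pm1}2^{-|N(x)|}$.

**Theorem A.** For every $E$ there are $r\in\mathbb N$ and $c>0$ as follows. Let $G$ be cyclic of order $p_1^{m_1}\cdots p_n^{m_n}$, with distinct primes $p_i$ and $1\le m_i\le E$, and let $n\to\infty$.

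(a) $|\mathsf{Tr}(G)|=(1+O(e^{-cn}))\,2^{|M|}\exp(\lambda_1+\dots+\lambda_r)$.

(b) For large $n$, $\mathfrak c(G)=|M|$, and exactly one transfer system attains it.

(c) For uniformly random $\mathsf T$, the law of $\mathfrak m(\mathsf T)$ is within total variation distance $o(1)$ of $\mathrm{Bin}(m^*,1/2)$, for some integer $m^*\sim|M|$.

(d) If $|G|$ is square-free, the argument of $\exp$ in (a) can be replaced by
$$\lambda_1+\lambda_2=R_n+\sum_{0\le k\le(n-3)/2}\binom{n}{k,\,k+1,\,n-2k-1}\left(\frac{2}{2^{n-k}}+\frac{kn-\frac32k(k+1)-2}{4^{n-k}}\right).$$
Here $R_n=0$ for odd $n$, and $R_n=\frac n2\binom n{n/2}\big(2^{1-n/2}+(n-2)(n+8)2^{-n-4}\big)$ for even $n$.

For large $E$, this covers all cyclic groups outside a set of orders of arbitrarily small density.

**Theorem B.** Let $G=C_{p_1\cdots p_n}$ and $q=1$, or let $G=(C_q)^n$ with $q$ prime. Call $(n,q)$ *exceptional* if $n\in\{2,4\}$ or $(n,q)=(6,1)$. In terms of $q$-multinomial coefficients,
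$$\mathfrak c(G)=\begin{cases}\sum_{0\le i<n/2}\binom n{i,\,n-2i-1,\,i+1}_q&\text{if $(n,q)$ is exceptional,}\\[4pt] \sum_{0\le i<n/2}\binom n{i,\,n-2i,\,i}_q=|M|&\text{otherwise.}\end{cases}$$

This proves both conjectures of [1] mentioned above. Their third conjecture, on $C_{p^nq^m}$, is not addressed here.

**Theorem C.** There is $n_0$ such that for all $n\ge n_0$ and all primes $q$, the group $G=(C_q)^n$ satisfies
$$2^{\mathfrak c(G)}\le|\mathsf{Tr}(G)|\le\big(1+2^{-q^{n/12}}\big)2^{\mathfrak c(G)}.$$
Thus almost every transfer system is generated by a subset of $M$, and $\mathfrak m$ is asymptotically $\mathrm{Bin}(\mathfrak c(G),1/2)$.

**Theorem D.** Fix $m\ge2$. Let $M$ be a middle level of $\{0,\dots,m\}^n$, and define $\lambda_j$ by (1) using the comparability graph. For some $r=r(m)$ and $c=c(m)>0$, the number of antichains is
$$(1+O(e^{-cn}))\,\beta\,2^{|M|}\exp(\lambda_1+\dots+\lambda_r),$$
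where $\beta=1$ if $mn$ is even and $\beta=2$ if $mn$ is odd.

### Methods

We use the container methods of Sapozhenko and Kleitman–Winston together with polymer models, following Jenssen–Perkins and [9, 10]. Averaging chains over a symmetry group goes back to Lubell and to Kleitman–Edelberg–Lubell. Flows were used to count antichains in [8].

Two obstacles need new arguments. First, the levels are highly irregular. Lemma 4 overcomes this by perturbing the $\mathfrak{sl}_2$ edge weights familiar from work of Stanley and Proctor. Second, the relation defining $\Gamma$ is not transitive. Section 6 confines this failure to arrows that are cheap to specify.

## 2. Transfer systems as independent sets

**Proposition 1.** The map $I\mapsto\langle I\rangle$ is a bijection from independent sets of $\Gamma$ to $\mathsf{Tr}(G)$, and $\mathfrak m(\langle I\rangle)=|I|$.

*Proof.* The condition defining $\Gamma$ says that $(H,K)$ fails to have the left lifting property against $(H',K')$. So independent sets are the *elevating sets* of Luo and Rognerud, and the bijection is their theorem [11]. For $x\in I$, the pairs against which $x$ lifts form a transfer system containing $I\setminus\{x\}$ but not $x$. Hence $I$ is a minimal generating set. ∎

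Every level is independent. Classifying independent sets $I$ by $J=I\setminus M$ gives
$$|\mathsf{Tr}(G)|=2^{|M|}\sum_{J\subseteq V\setminus M\text{ independent}}2^{-|N(J)|}.\tag{2}$$

## 3. Proof of Theorem B

Put $[s]=1+q+\dots+q^{s-1}$. The *type* of $(H,K)$ is
$$(i,b,j)=(n-\ell(K),\ \ell(K)-\ell(H),\ \ell(H)).$$
Thus $b\ge1$ and the level is $j-i$. Types are the orbits of $S_n$, respectively $GL_n(q)$, acting on $\Gamma$. The number of arrows of a type, its *mass*, is $[n]!/([i]![b]![j]!)$.

Fix generators $e_1,\dots,e_n$ of the cyclic factors. A word $x\in\{0,1,2\}^n$ containing a $1$ defines the arrow
$$\big(\langle e_s:x_s=2\rangle,\ \langle e_s:x_s\ge1\rangle\big).$$
Its type counts its zeros, ones and twos. Distinct words are adjacent exactly when they are comparable and have a $1$ in a common position.

There are two moves down one level:

- $2\to1$ leads to type $(i,b+1,j-1)$ and multiplies the mass by $[j]/[b+1]$.
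- $1\to0$ leads to type $(i+1,b-1,j)$ and multiplies the mass by $[b]/[i+1]$.

Let each type of positive level send all its mass down one level, as follows. If $b=1$, or if $q\ge2$ and $j\ge b+5$, it uses only $2\to1$. Otherwise it splits its mass between the two moves, in the ratio $j:b$ if $q=1$, and in proportion to the masses of the targets if $q\ge2$. The *load* of a type is the mass it receives divided by its own mass.

**Lemma 2.** All types of level at least $0$ have load at most $1$, apart from types of level $0$ in the exceptional cases. If $q\ge2$ and $n\ge5$, all loads are at most $1-\delta$, where $\delta=1/(15q)$.

*Proof.* Let $i\le j$. The load of $(i,b,j)$ is $\alpha_1+\alpha_2$, where $\alpha_1$ comes from $(i-1,b+1,j)$ and $\alpha_2$ from $(i,b-1,j+1)$.

Suppose $q=1$. Then $\alpha_1=i/(b+j+1)$. If $b\ne2$, then $\alpha_2\le b/(b+j)$, so the load is at most $1$. If $b=2$, the load is $i/(j+3)+2/(j+1)$. This is at most $1$ unless $i=j\le2$, which forces level $0$ and $n\in\{2,4,6\}$.

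Suppose $q\ge2$. The types $(0,2,0)$ and $(1,2,1)$ are exceptional, $(0,2,1)$ has load $1$, and $(0,1,0)$ has load $0$. For any other type put $s=b-j$. Then $s\ge1$ implies $b\ge3$. Using $i\le j$,
$$\alpha_1\le\Big(\frac{[j]}{[b+2]}+\frac{[b+1]}{[j]}\Big)^{-1},\qquad\alpha_2\le\frac{[b]}{[j+1]},$$
where $\alpha_1=0$ if $j=0$. For $s\ge1$ we also have
$$\alpha_2\le\Big(\frac{[j+1]}{[b]}+\frac{[b-1]}{[j+1]}\Big)^{-1}.$$
Now use $[u]/[v]\le q^{u-v}$ for $u\le v$.

- If $|s|\ge3$, the load is at most $q^{-1}+q^{-4}$.
- If $s=0$, it is at most $q^{-1}+(q+1/[3])^{-1}\le29/30$.
- If $|s|\in\{1,2\}$, one term is at most $q^{-2}$. The other is at most $(1+[u]/[u+1])^{-1}$ for some $u\ge2$. Since $[u+1]/[u]\le q+1/3$, the load is at most $1-(q+4/3)^{-1}+q^{-2}\le1-1/(10q)$. ∎

Assume that $(n,q)$ is not exceptional. By Lemma 2, the flow decomposes into weighted paths of types ending at level $0$. The total weight through each type of positive level equals its mass. Extend each path by its mirror image under $(i,b,j)\mapsto(j,b,i)$.

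Since $b\ge1$ throughout, each extended path lifts to a chain of words in which one fixed $1$ is never changed. This chain is a clique. Spread its weight uniformly over its images under the symmetry group.

We obtain an invariant measure $\mu$ on cliques, each of which meets $M$ in one vertex. Writing $\mu(x)$ for the weight of the cliques containing $x$,
$$\mu(x)=1\quad(x\notin M),\qquad\mu(v)=\text{the load of the type of }v\quad(v\in M).\tag{3}$$
An independent set $J\subseteq V\setminus M$ meets each clique at most once, and a clique meeting $J$ also meets $N(J)$. Hence $|J|\le|N(J)|$, so $\mathfrak c(G)=|M|$.

In the exceptional cases, change the flow from level $1$ to level $0$ so that every load at level $0$ is at least $1$. For $n=2,4$, use only $2\to1$. For $(n,q)=(6,1)$, the masses are $6,60,60$ at level $1$ and $1,30,90$ at level $0$. Split type $(1,3,2)$ equally, and otherwise use $2\to1$.

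The same construction now covers every vertex with weight at least $1$, by cliques whose total weight is the size of level $1$. So level $1$ is a maximum independent set. ∎

## 4. Proof of Theorem C

Let $q\ge2$ and let $n$ be large. Let $\mu(x,y)$ be the weight of the cliques containing both $x$ and $y$, and put $\mu(x,W)=\sum_{y\in W\setminus\{x\}}\mu(x,y)$.

**Lemma 3.** For $x\ne y$ we have $\mu(x,y)\le\eta:=q^{-n/11}$.

*Proof.* We may assume that $x>y$ are words in one of the lifted chains. By construction, every move $1\to0$ starts from a word with at most $n/2+2$ twos. Likewise every move $2\to1$ starts from a word with at most $n/2+2$ zeros. By symmetry, assume a move $1\to0$ occurs between $x$ and $y$.

Then $(x_u,y_u)$ takes some constant value other than $(2,2)$ on a set $R$ of at least $(n/2-2)/5\ge n/11$ positions. If that value is $(0,0)$ or $(1,1)$, let $s$ be the position of the move. Otherwise let $s$ be the position of the fixed $1$. In either case $\operatorname{sign}(x_u-x_s)\ne\operatorname{sign}(y_u-y_s)$ for $u\in R$.

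After possibly exchanging the names $x$ and $y$, there are two cases:

- If $x_u\le x_s$ and $y_u>y_s$, take the maps $e_u\mapsto e_u+a_ue_s$ $(u\in R)$.
- If $x_u\ge x_s$ and $y_u<y_s$, take the maps $e_s\mapsto e_s+\sum_{u\in R}a_ue_u$.

The other basis vectors are fixed. These $q^{|R|}$ maps form a group that fixes $x$, and only the identity fixes $y$. A clique has at most one vertex on each level, so $q^{|R|}\mu(x,y)\le\mu(x)\le1$. ∎

Let $J\subseteq V\setminus M$ be nonempty and independent, with $|N(J)|=g$. Since $\mu(x,M)=1$ for $x\in J$, we have $g\ge1/\eta$. Put $\varepsilon=\delta/4$.

Start with $T=\varnothing$. While some $x\in J$ has $\mu(x,M\setminus N(T))>\varepsilon$, add it to $T$. Each step enlarges $N(T)$ by at least $\varepsilon/\eta$, so $|T|\le g\eta/\varepsilon$. Set
$$S=\{x\in V\setminus M:\mu(x,M\setminus N(T))\le\varepsilon\}\supseteq J.$$
Cliques have at most $2n$ vertices, so $(1-\varepsilon)|S|\le2ng$ and $|S|\le4ng$.

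Next, while some $x\in S$ has $\mu(x,S)>\varepsilon$, take the first such $x$ in a fixed order and delete it from $S$. If $x\in J$, also record it in a set $T'$ and delete its neighbours from $S$. Then $|T'|\le4ng\eta/\varepsilon$. The final $S$ is determined by $(T,T')$, and $J=T'\cup(J\cap S)$.

Each $x$ in the final $S$ lies in cliques of total weight at least $1-2\varepsilon$ that meet $N(T)$ and meet $S$ only in $x$. By (3) and Lemma 2, $(1-2\varepsilon)|S|\le(1-\delta)g$. Hence $|S|\le(1-\delta/2)g$.

Since $|V|<q^{2n^2}$, there are at most $q^{10n^3g\eta/\varepsilon}\le2^{\delta g/4}$ pairs $(T,T')$, once $n$ exceeds an absolute constant. So at most $2^{(1-\delta/4)g}$ sets $J$ have $|N(J)|=g$. The nonempty sets therefore contribute at most
$$\sum_{g\ge1/\eta}2^{-\delta g/4}\le2^{-q^{n/12}}$$
to the sum in (2). ∎

## 5. Flows and containers in products

From now on $n$ is large. The constants $c,C>0$ depend only on $E$ and may change from line to line.

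A *block* is a chain $L_m=\{0<\dots<m\}$, or the poset $I_m=\{(a,b):0\le a\le b\le m\}$ with the product order, where $1\le m\le E$. Let $P$ be a product of $n$ blocks. It is a self-dual distributive lattice. Let $h$ be rank minus half the total rank, and put $P_k=h^{-1}(k)$.

Write $\partial A$ for the set of lower covers of elements of $A$. Write $\partial_kA$ for the set of elements of $P_k$ that are $\le$ some element of $A$.

Every element has at most $2n$ upper covers and at most $2n$ lower covers. An element with $h\ge-1/2$ has at least $cn$ nonminimal coordinates, hence at least $cn$ lower covers. Two distinct elements have at most one common lower cover.

Let $Q$ be the disjoint union of the $2E$ possible blocks. For $y\in P$ and $u\in Q$, let $\pi_u(y)$ be the proportion of coordinates of $y$ equal to $u$. For covers $e=(e^+\gtrdot e^-)$ in $Q$, put
$$\delta_e=\pi_{e^+}-\pi_{e^-},\qquad\Delta=\Big(\sum_e\delta_e^2\Big)^{1/2}.$$

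**Lemma 4.** There is a constant $c_0>0$, with $\sigma(y):=c_0(1/n+\Delta(y)^2)\le1/2$, such that the following holds. The covers $x\gtrdot y$ with $h(y)\ge-1/2$ carry weights $w(x,y)\in[c/n,C/n]$ satisfying $\sum_yw(x,y)=1$ and
$$\sum_xw(x,y)\le\begin{cases}1-\sigma(y)-c_0h(y)/n&\text{if }h(y)\ge0,\\1+Cn^{-3/2}&\text{if }h(y)=-1/2.\end{cases}$$

*Proof.* Give the cover $j\gtrdot j-1$ of $L_m$ the weight $a_e=j(m+1-j)$. View $(a,b)\in I_m$ as two particles at positions $a<b+1$ of $L_{m+1}$. A cover in $I_m$ moves one particle one step, and we give it the weight of that step.

Let $D(u)$ and $D^*(u)$ be the total weights of the covers below and above $u$. Then $D-D^*=2h$ on each block. For $L_m$ this is immediate. For $I_m$ it follows because the two moves blocked by adjacent particles have equal weights.

Self-duality exchanges $D$ and $D^*$ and negates $h$. So on each block
$$\sum_ea_e\big(D(e^+)-D(e^-)\big)=\sum_uD(D-D^*)=2\sum_uDh=\sum_u(D-D^*)h=\sum_ea_e.\tag{4}$$

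For $0<\kappa\le1/2$ and $h(x)\ge-1/2$, put
$$a_e(x)=a_e+\kappa\delta_e(x),\qquad Z(x)=n\sum_e\pi_{e^+}(x)a_e(x)=\Theta(n).$$
If $x\gtrdot y$ is a cover of type $e$, let $w(x,y)=a_e(x)/Z(x)$. These weights are $\Theta(1/n)$ and sum to $1$ at $x$. Moreover,
$$a_e(x)=a_e(y)+O(\kappa/n),\qquad Z(x)=Z(y)+D(e^+)-D(e^-)+O(\kappa).$$
Evaluating $\pi,\Delta,Z$ at $y$, we obtain
$$\sum_xw(x,y)=\frac nZ\sum_e\pi_{e^-}a_e(y)-\frac n{Z^2}\sum_e\pi_{e^-}a_e\big(D(e^+)-D(e^-)\big)+O\Big(\frac\kappa n+\frac1{n^2}\Big).$$

Since $n\sum_ea_e\delta_e=2h(y)$, the first term equals $1-(2h(y)+\kappa n\Delta^2)/Z$. Since $\pi$ varies by $O(\Delta)$ on each block, (4) shows that the subtracted term is $1/Z+O(\Delta/n)$. Using $C\Delta/n\le\kappa n\Delta^2/(2Z)+O(1/(\kappa n^2))$, we get
$$\sum_xw(x,y)\le1-\frac{2h(y)+1+\kappa n\Delta^2/2}{Z}+O\Big(\frac\kappa n+\frac1{\kappa n^2}\Big),$$
uniformly in $\kappa$. Take $\kappa$ to be a small constant on levels $h(y)\ge0$, and $\kappa=n^{-1/2}$ on level $-1/2$. ∎

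Extend $w$ and $\sigma$ to sets by summation. For $k\ge0$ and $A\subseteq P_{k+1}$, Lemma 4 gives
$$|A|\le(1-c_0k/n)|\partial A|-\sigma(\partial A).\tag{5}$$

Small sets expand much more. The Hasse diagram of $P$ embeds in a hypercube, so $s$ vertices span at most $s\log_2s$ edges. For $k\ge-1/2$ and $A\subseteq P_{k+1}$, we have $|A|\le2|\partial A|$. If $|\partial A|<n^3$, it follows that $cn|A|\le C|\partial A|\log n$. Iterating, for $J\subseteq P_{>k}$,
$$|\partial_kJ|<n^3\quad\Longrightarrow\quad|\partial_{k+j}J|\le(C\log n/n)^j|\partial_kJ|.\tag{6}$$

Call a nonempty set $A\subseteq P_{k+1}$ *closed* if it contains every $x\in P_{k+1}$ with $\partial x\subseteq\partial A$. Call it *connected* if $A\cup\partial A$ is connected in the Hasse diagram. Put $\theta=n^{-1/4}$.

We will use the standard fact that a graph of maximum degree $d$ has at most $d^{2s}$ connected $s$-sets through a given vertex.

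**Lemma 5.** Let $k\ge-1/2$, $y\in P_k$ and $t\ge c_0g/n$. Consider the closed connected sets $A\subseteq P_{k+1}$ with $y\in\partial A$, $|\partial A|=g$ and $|A|=g-t$. If there are any, then $t\ge cn$. Moreover, there is a family $\mathcal S$ of subsets of $P_{k+1}$ such that each such $A$ is contained in a member of $\mathcal S$, and
$$\sum_{S\in\mathcal S}2^{|S|}\le2^{g-8\theta t}.$$

*Proof.* Put $X=P_{k+1}$ and $U=\partial A$. All inflows are at most $1+\varepsilon$, where $\varepsilon=Cn^{-3/2}$, and $\varepsilon g=O(t/\sqrt n)$. Hence
$$\sum_{v\in U}\big(1+\varepsilon-w(A,v)\big)=t+\varepsilon g\le2t.$$
Each summand is at least $w(X\setminus A,v)$. So $w(X\setminus A,U)\le2t$, and there are $O(nt)$ edges between $X\setminus A$ and $U$.

Call $v\in U$ *light* if $w(A,v)<1/2$, and *heavy* otherwise. There are at most $4t$ light vertices. A heavy vertex $v$ has at least $cn$ upper covers in $A$. Their shadows meet only in $v$, so together they contain at least $cn^2$ vertices. Thus either $g\ge cn^2$ or $4t\ge g\ge cn$. In both cases $t\ge cn$.

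Choose $T_0\subseteq U$ at random, keeping each vertex with probability $n^{-3/2}$. Split the upper covers of $T_0$ into $A_0\subseteq A$ and $T_1\subseteq X\setminus A$. The expected sizes of $T_0$ and $T_1$ are $O(t/\sqrt n)$. The expected number of heavy vertices outside $\partial A_0$ is at most $ge^{-c\sqrt n}$. Fix an outcome in which all three numbers are $O(t/\sqrt n)$.

For each heavy vertex outside $\partial A_0$, put one of its upper covers in $A$ into a set $T_2$. Let $F=\partial(A_0\cup T_2)\subseteq U$, so that all vertices of $U\setminus F$ are light. While some $x\in A$ has $|\partial x\setminus F|>\sqrt n$, add it to $T_2$ and update $F$. This happens at most $4t/\sqrt n$ times. The triple $(T_0,T_1,T_2)$ determines $F$ and
$$S=\{x\in X:|\partial x\setminus F|\le\sqrt n\}\supseteq A.$$

Every $x\in A$ now has a lower cover in $F$. So every vertex of $A\cup U$ is within distance $4$ of $T_0\cup T_2$. Hence $T_0\cup T_1\cup T_2\cup\{y\}$ is connected in the ninth power of the Hasse diagram, and there are at most $n^{O(t/\sqrt n)}$ possible triples.

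Each $x\in S$ sends weight $1-O(n^{-1/2})$ into $F$. Therefore $|S\setminus A|=O(t)$, and
$$|S|\le(1+\varepsilon)|F|+w(A,U\setminus F)+O(t/\sqrt n)\le g-\tfrac12|U\setminus F|+O(t/\sqrt n).$$

If $|U\setminus F|\ge20\theta t$, put $S$ in $\mathcal S$. In this case $|S|\le g-9\theta t$.

Otherwise put $A$ itself in $\mathcal S$. Given the triple, the closed set $A$ is determined by $U\setminus F$. This is a subset of size less than $20\theta t$ of the set $\partial S$, which has size $O(n^2t)$. So there are $n^{O(\theta t)}$ choices.

Altogether,
$$\sum_{S\in\mathcal S}2^{|S|}\le n^{O(t/\sqrt n)}\big(2^{g-9\theta t}+n^{O(\theta t)}2^{g-t}\big)\le2^{g-8\theta t}.\qquad∎$$

A *$k$-polymer* is a nonempty antichain $\gamma\subseteq P_{>k}$ that cannot be split into two nonempty parts with disjoint shadows in $P_k$. Put
$$A(\gamma)=\{x\in P_{k+1}:\partial x\subseteq\partial_k\gamma\},\qquad g(\gamma)=|\partial_k\gamma|,\qquad t(\gamma)=g(\gamma)-|A(\gamma)|.$$
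The set $A(\gamma)$ is closed, contains $\partial_{k+1}\gamma$, and has shadow $\partial_k\gamma$.

It is also connected. It suffices to join any $u,v\in\partial_kx$, for $x\in\gamma$. Represent the elements of $P$ as order ideals. Adding to $u$ a minimal element of $v\setminus u$, and then removing a maximal element of $u\setminus v$, moves $u$ closer to $v$ while staying below $x$.

For $k\ge0$, (5) gives $t(\gamma)\ge\sigma(\partial_k\gamma)\ge c_0g(\gamma)/n$.

**Proposition 6.** For $k\ge-1/2$ and $y\in P_k$,
$$\sum_\gamma2^{-g(\gamma)}e^{2\theta t(\gamma)}\le n^{-3},$$
where the sum is over $k$-polymers with $y\in\partial_k\gamma$ and $t(\gamma)\ge c_0g(\gamma)/n$.

*Proof.* Use downward induction on $k$. The sum is empty at the top level.

For $S\subseteq P_{k+1}$, the number of antichains $\gamma\subseteq P_{>k}$ with $\partial_{k+1}\gamma\subseteq S$ is
$$\sum_J2^{|S|-|\partial_{k+1}J|},$$
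where $J$ runs over antichains in $P_{>k+1}$ with $\partial_{k+1}J\subseteq S$. Each $J$ splits uniquely into $(k+1)$-polymers with disjoint shadows. By induction, the number is at most $2^{|S|}\exp(|S|n^{-3})$.

The containers of Lemma 5 have $|S|\le g=O(nt)$. So at most $2^{g-7\theta t}$ of our polymers have given parameters $(g,t)$. The required sum is thus at most
$$\sum_{t\ge cn}Cnt\,2^{-7\theta t}e^{2\theta t}\le n^{-3}.\qquad∎$$

## 6. Proof of Theorem A

The pairs $H\le K$ of subgroups of $G$ form the product $P=I_{m_1}\times\dots\times I_{m_n}$, and the two definitions of $h$ agree. The self-duality of $P$ preserves $\Gamma$ and $\sigma$.

Call a coordinate $(a,b)$ *proper* if $a<b$. Then $V$ consists of the elements with a proper coordinate. Distinct comparable elements that agree in a proper coordinate are adjacent.

### 6.1 Long and short arrows

Call $x=(H,K)$ *long* if $\ell(H)<\ell(G)/2<\ell(K)$, or equivalently $\ell(K)-\ell(H)>|h(x)|$. Call the other arrows *short*.

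Distinct comparable long arrows are adjacent, because $K\le H'$ is impossible. All of $M$ is long, and an element of $P_0$ comparable with a long arrow lies in $M$. So $N(x)=\partial_0x$ for long $x$ of positive level, and dually.

**Lemma 7.** If $B$ is a set of short arrows of level $k\ge1$, then $|B|\le Cn^{-\min(k,5)}\sigma(N(B))$. The same holds at level $-k$.

*Proof.* Suppose $k\le n^{2/3}$. Each $x\in B$ has at most $k$ proper coordinates, hence at least $cn$ coordinates $(a,a)$ with $a\ge1$. Replacing any $k$ of these by $(a-1,a)$ gives a vertex $v\in N(x)$.

Such a $v$ has at most $2k$ proper coordinates, so it arises from at most $4^k$ arrows $x$. Also $\Delta(v)\ge c$, because some improper value has frequency at least $c$, while its neighbours in $Q$ are proper. Hence
$$|B|\le C\,4^k\binom{\lfloor cn\rfloor}{k}^{-1}\sigma(N(B))\le C(Ck/n)^k\sigma(N(B)),$$
which suffices.

Suppose $k>n^{2/3}$. At least $c|B|/n$ members of $B$ have the same proper value in the same coordinate. Freeze that coordinate and take shadows in the other $n-1$ blocks until the total level is $0$. The resulting set lies in $N(B)$.

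By (5), the steps ending at nonnegative levels of the smaller product multiply the size by at least $e^{cn^{1/3}}$ in total. There are at most $E$ other steps, and each loses a factor of at most $2n$. As $\sigma\ge c_0/n$, the lemma follows. ∎

Split an independent set $J\subseteq V\setminus M$ into four parts: the long arrows $J^+$ and $J^-$ of positive and negative level, the short arrows $B_1$ of level $\pm1$, and the remaining short arrows $B_2$. Then $J^+\cup J^-$ is an antichain, so $N(J^+)$ and $N(J^-)$ are disjoint. By Lemma 7,
$$|B_1|\le Cn^{-1}\sigma(N(J)),\qquad|B_2|\le Cn^{-2}\sigma(N(J)).\tag{7}$$

*Proof of (b).* Applying (5) level by level gives
$$|J^+|\le|\partial_1J^+|\le|N(J^+)|-\sigma(N(J^+)),$$
and dually for $J^-$. Since $\sigma\le1/2$, we get $|J^+|+|J^-|\le|N(J)|-\sigma(N(J))$. By (7), $|J|<|N(J)|$ whenever $J\ne\varnothing$. So $M$ is the unique maximum independent set. ∎

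### 6.2 Only small polymers matter

Adjacent arrows $x<x'$ outside $M$ have a common neighbour in $M$. If they lie on opposite sides of $M$, take any element of level $0$ between them. If both lie above $M$, keep a coordinate witnessing $K\not\le H'$ fixed, and lower the other coordinates of $x$ to reach level $0$. The last case is dual.

A *polymer* is a nonempty independent set $\gamma\subseteq V\setminus M$ that cannot be split into two nonempty parts with disjoint neighbourhoods in $M$. Its *weight* is $\omega(\gamma)=2^{-|N(\gamma)|}$. By the previous paragraph, the sum in (2) equals $\sum\prod\omega(\gamma)$, taken over all families of polymers whose sets $N(\gamma)$ are pairwise disjoint.

Fix a large constant $r$. Call a polymer *small* if it lies in levels $\pm1$ and has at most $r$ elements.

**Lemma 8.** The polymers that are not small have total weight $O(e^{-n})$.

*Proof.* **Step 1: $|N(\gamma)|\ge n^3$.** Define *pieces* $\xi$, with weights $\phi(\xi)$, of two kinds:

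- $0$-polymers of long arrows, and their duals, with $\phi(\xi)=2^{-|N(\xi)|}e^{\theta\sigma(N(\xi))}$;
- single short arrows of level $\pm1$, with $\phi(\xi)=e^{-\sqrt n}$.

Put $\alpha=n^{-2}$. By Proposition 6, every $v\in M$ satisfies
$$\sum_{\xi:\,v\in N(\xi)}\phi(\xi)e^{\alpha|N(\xi)|}\le2n^{-3}+Cne^{-\sqrt n}\le\alpha.$$

Call a family of pieces *attached* to $W\subseteq M$ if each member is linked to $W$ by a sequence of members with successively overlapping neighbourhoods. The total product weight of the families attached to $W$ is at most $e^{\alpha|W|}$. To see this, induct on the maximum length of sequence allowed. The members meeting $W$ form a first generation, and the rest are attached to the neighbourhood of that generation by shorter sequences. The total is therefore at most
$$\prod_{\xi:\,N(\xi)\cap W\ne\varnothing}\big(1+\phi(\xi)e^{\alpha|N(\xi)|}\big)\le e^{\alpha|W|}.$$

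Now let $\gamma$ be a polymer with $y\in N(\gamma)$, and put $s(\gamma)=\theta\sigma(N(\gamma))$. Decompose its parts $J^+$, $J^-$ and $B_1$ into pieces, the long pieces having disjoint neighbourhoods. This family is attached to $W=\{y\}\cup N(B_2)$.

Since $e^{\theta\sigma(v)}/2\le1$ for every $v$, the number $\omega(\gamma)e^{s(\gamma)}$ is at most the product of the weights of the long pieces. By (7) and $\sigma\ge c_0/n$, the number $s(\gamma)/4$ is at least each of $\sqrt n|B_1|$, $n^{3/2}|B_2|$ and $\alpha|W|$. Hence
$$\omega(\gamma)e^{s(\gamma)/4}\le e^{-n^{3/2}|B_2|}e^{-\alpha|W|}\prod_\xi\phi(\xi).$$
Summing over the families of pieces, and then over $B_2$, gives
$$\sum_{\gamma:\,y\in N(\gamma)}\omega(\gamma)e^{s(\gamma)/4}\le\big(1+e^{-n^{3/2}}\big)^{|P|}\le2.$$
If $|N(\gamma)|\ge n^3$, then $s(\gamma)\ge cn^{7/4}$. Since $|M|\le C^n$, these polymers have total weight at most $e^{-n}$.

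**Step 2: $g=|N(\gamma)|<n^3$.** By (6) and Lemma 7, $\gamma$ lies in the levels with $|h|\le3$, and $|\gamma|\le Cg\log n/n$. So $\gamma$ is connected in the sixth power of the Hasse diagram. The number of such polymers is at most
$$|P|\,n^{O(g\log n/n)}\le|P|\,2^{g/2}.$$
For a large constant $C_1$, those with $g\ge C_1n$ thus have total weight at most $e^{-n}$.

If $g<C_1n$, then (6) and Lemma 7 put $\gamma$ in levels $\pm1$. Each arrow there has at least $cn$ neighbours in $M$, and any two share at most two. So $|\gamma|\le r$, provided $r$ was chosen large enough. ∎

For $W\subseteq M$, let $\Xi_W$ be the sum of $\prod\omega(\gamma)$ over families of small polymers whose neighbourhoods are disjoint and contained in $W$. By Lemma 8,
$$|\mathsf{Tr}(G)|=(1+O(e^{-n}))\,2^{|M|}\,\Xi_M.\tag{8}$$

### 6.3 Evaluating the sum

Let $d\ge cn$ be the minimum of $|N(x)|$ over levels $\pm1$, and put $\rho=2^d/n^3$. Replace $\omega$ by any complex weights with $|\omega'(\gamma)|\le C\omega(\gamma)R^{|\gamma|}$, where $0<R\le\rho$.

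For small $\gamma$ we have $\omega(\gamma)=O\big(\prod_{x\in\gamma}2^{-|N(x)|}\big)$. There are $O(n^{2(s-1)})$ small polymers of size $s$ through a given arrow $x$. So $\sum_{\gamma\ni x}|\omega'(\gamma)|=O(R2^{-|N(x)|})$, which gives
$$\sum_{\gamma:\,v\in N(\gamma)}|\omega'(\gamma)|=O(n^{-2}),\qquad\sum_\gamma|\omega'(\gamma)|=O(R\lambda_1).\tag{9}$$

We now use the classical induction of Gruber–Kunz and Dobrushin. For $v\in W$,
$$\Xi_W=\Xi_{W\setminus v}+\sum_{v\in N(\gamma)\subseteq W}\omega'(\gamma)\,\Xi_{W\setminus N(\gamma)}.$$
We claim that $\Xi_W\ne0$ and $|\Xi_W/\Xi_{W\setminus v}-1|\le1/n$. Since $|N(\gamma)|=O(n)$, the claim for smaller sets gives $\Xi_{W\setminus N(\gamma)}/\Xi_{W\setminus v}=O(1)$, and (9) completes the induction. In particular,
$$\Xi_{M\setminus N(\gamma)}/\Xi_M=O(1).\tag{10}$$

*Proof of (a).* Take $\omega'(\gamma)=\omega(\gamma)z^{|\gamma|}$ with $|z|\le\rho$. Then $\log\Xi_M(z)$ is analytic, and by (9) and (10),
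$$z\frac{d}{dz}\log\Xi_M=\sum_\gamma|\gamma|\,\omega'(\gamma)\frac{\Xi_{M\setminus N(\gamma)}}{\Xi_M}=O(\rho\lambda_1).$$
By Cauchy's estimate,
$$[z^j]\log\Xi_M=O(\lambda_1\rho^{1-j})\quad\text{uniformly in }j.\tag{11}$$
For $j\le r$ this coefficient is $\lambda_j$. Since $\lambda_1\le|P|\le C^n$ and $\rho\ge e^{cn}$, the terms with $j>r$ sum to $O(e^{-cn})$ when $r$ is large. Now apply (8). ∎

*Proof of (c).* By (8), we may condition the random independent set $I$ on all its polymers being small. Put $J=I\setminus M$ and $Y(J)=|N(J)|-2|J|$. This is additive over polymers, and $|N(J)|\le2Y$.

Take $\omega'(\gamma)=\omega(\gamma)e^{\zeta Y(\gamma)}$ with $|\zeta|\le1/n$. By (9) and (10) with $R=1$, we have $\frac d{d\zeta}\log\Xi_M=O(n\lambda_1)$. Cauchy's estimate gives
$$\mathbb EY=O(n\lambda_1),\qquad\operatorname{Var}Y=O(n^2\lambda_1).\tag{12}$$
Both are $O(e^{-cn}|M|)$, because $\lambda_1\le4n2^{-d}|M|$.

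Given $J$, the size of $I$ is $|J|+\mathrm{Bin}(|M|-|N(J)|,1/2)$. Put $m^*=\lfloor|M|-\mathbb EY\rfloor$. With probability $1-o(1)$, this conditional law has mean $m^*/2+o(\sqrt{|M|})$ and variance $(1+o(1))m^*/4$. The de Moivre–Laplace local limit theorem finishes the proof. ∎

*Proof of (d).* Use the words of Section 3. A word of level $\pm1$ with $b\ge1$ ones has at least $(n+b-1)/2$ neighbours in $M$. So $d\ge n/2$ and $\lambda_1=O((\sqrt2+1/2)^n)$. Since $\sqrt2+1/2<2$, (11) shows that the terms with $j\ge3$ are exponentially small.

There are $\nu_k=\binom n{k,\,k+1,\,n-2k-1}$ words of level $1$ with $k$ zeros. Their weight $u_k=2^{-|N(x)|}$ is $2^{k-n}$ if $2k\le n-3$, and $2^{-n/2}$ if $2k=n-2$. If $2k=n-1$ they are not arrows, and we put $u_k=0$. Thus $\lambda_1=2\sum\nu_ku_k$.

Nonadjacent arrows of level $\pm1$ have at most one common neighbour in $M$. Expanding (1) therefore gives
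$$\lambda_2=-\sum_k\nu_ku_k^2+\sum_{\{x,x'\}}\pm2^{-|N(x)|-|N(x')|}.$$
The last sum is over pairs with a common neighbour in $M$, and the sign is negative exactly for adjacent pairs.

Share each pair equally among its common neighbours. Let $v\in M$ have $k$ zeros and $b=n-2k$ ones. On each side, $v$ has $k$ neighbouring words of weight $u_{k-1}$ and $b$ of weight $u_k$. Put $s=ku_{k-1}+bu_k$. The contributions at $v$ are as follows.

- Pairs on the same side contribute $s^2-ku_{k-1}^2-bu_k^2$.
- Apart from the case below, pairs on opposite sides are adjacent. They have one common neighbour if they alter the same position of $v$, and two otherwise. This gives $-(s^2+bu_k^2)/2$.
- If $b=2$, the two opposite pairs that alter both ones of $v$ are nonadjacent and have one common neighbour. This adds a correction of $3u_k^2$.

The number $M_k$ of such $v$ satisfies $(n-2k)M_k=(k+1)\nu_k$ and $kM_k=(n-2k+1)\nu_{k-1}$. Collect terms according to the largest index of $u$ they contain. Each index with $2k\le n-3$ contributes
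$$\nu_ku_k^2\big(kn-\tfrac32k(k+1)-2\big).$$
The index with $2k=n-2$ contributes $\nu_ku_k^2(n-2)(n+8)/16$, where $\nu_k=\frac n2\binom n{n/2}$. Adding $\lambda_1$ gives the stated formula. ∎

## 7. Proof of Theorem D

Let $P=L_m^n$, and let $\Gamma$ now be its comparability graph.

If $mn$ is even, then $M=P_0$, and the polymers are the $0$-polymers and their duals. Proposition 6 directly replaces Step 1 of Lemma 8. Step 2 and the proof of Theorem A(a) apply unchanged.

Suppose $mn$ is odd, so that $m\ge3$, and take $M=P_{-1/2}$. The polymers are the $(-1/2)$-polymers and the duals of the $(1/2)$-polymers. Let $\mathcal I$ be the family of antichains all of whose polymers of the first kind satisfy $|A(\gamma)|\le|M|/2$. Small polymers satisfy this condition.

We claim that the condition implies $t(\gamma)\ge c_0g(\gamma)/n$. By the Clements–Lindström theorem [6], among subsets of $P_{1/2}$ of size $|A(\gamma)|$, the lexicographic initial segment $A'$ has the smallest shadow. At most half of $P_{1/2}$ has first coordinate $m$: the slice with first coordinate $m-1$ is at least as large, because the levels of $L_m^{n-1}$ grow towards the middle. So $A'$ lies in $L_{m-1}\times L_m^{n-1}$, where its level is $1$. By (5),
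$$|A(\gamma)|=|A'|\le(1-c_0/n)|\partial A'|\le(1-c_0/n)g(\gamma),$$
as claimed. Proposition 6 and the same arguments now give
$$|\mathcal I|=(1+O(e^{-cn}))\,2^{|M|}\exp(\lambda_1+\dots+\lambda_r).$$

Let $\mathcal I^*$ be the dual family. We show that every antichain $I$ belongs to $\mathcal I\cup\mathcal I^*$. Put
$$A=\{x\in P_{1/2}:\partial x\subseteq\partial_{-1/2}(I\cap P_{>0})\},$$
and define $B\subseteq P_{-1/2}$ dually. An element of $B\cap\partial A$ would have an upper cover lying between a member of $I\cap P_{<0}$ and a member of $I\cap P_{>0}$, which is impossible. A symmetric chain decomposition [7] matches the two middle levels, so $|\partial A|\ge|A|$. Hence $|A|+|B|\le|M|$, and one of these sets has size at most $|M|/2$, as required.

Finally, by (12), Markov's inequality and binomial concentration, all but an $O(e^{-cn})$ fraction of the members of $\mathcal I$ have more elements in $P_{-1/2}$ than in $P_{1/2}$. The reverse holds for $\mathcal I^*$. So $|\mathcal I\cap\mathcal I^*|=O(e^{-cn})|\mathcal I|$, and the number of antichains is $(2+O(e^{-cn}))|\mathcal I|$. ∎
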